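\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1.05in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathbb W}
\newcommand{\Hd}{\mathscr H^d}
\newcommand{\ta}{\widetilde\alpha}
\newcommand{\CD}{C_\delta}
\newcommand{\sm}{\setminus}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\title{Squared Wasserstein Numbers and Big Bi-Lipschitz Pieces of Radon Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
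\maketitle

\noindent{\bf Abstract.}
Azzam, David and Toro showed that a doubling measure has very large bi-Lipschitz pieces, with controlled density, when its Wasserstein flatness numbers $\alpha$ satisfy an integral bound. They expected a bound on $\alpha^2$ to suffice. We prove this, with constants that do not depend on the ambient dimension and whose growth is optimal in positive codimension. The result follows from an embedding theorem for arbitrary Radon measures. We also prove the converse: for doubling measures, the Carleson condition on $\alpha^2$ characterizes uniform rectifiability.

\medskip\noindent{\bf R\'esum\'e en Fran\c cais.}
On remplace $\alpha$ par $\alpha^2$ dans le th\'eor\`eme principal d'Azzam, David et Toro, avec des constantes de croissance optimale en codimension positive. Ce r\'esultat d\'ecoule d'un th\'eor\`eme de plongement valable pour toute mesure de Radon. On d\'emontre aussi la r\'eciproque pour les mesures doublantes.

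\medskip\noindent{\bf Key words/Mots cl\'es.}
Uniform rectifiability, $\alpha$-numbers, bi-Lipschitz embeddings, martingales.

\tableofcontents

\section{Introduction}
\subsection{Statement of Results}

This paper is about the quantitative rectifiability of measures that have no prescribed rate of growth. Throughout, $\mu$ is a Radon measure on $\R^n$, $\Sigma$ is its support, and $d\in[1,n]$ is an integer. Hausdorff measure $\Hd$ is normalized to give mass $1$ to the unit ball of $\R^d$. We call $\mu$ \emph{doubling} with constant $\CD\ge2$ if $\mu(B(y,2t))\le\CD\mu(B(y,t))$ for all $y\in\Sigma$ and $t>0$. A \emph{flat measure} is a measure $\theta\Hd|_V$, where $\theta>0$ and $V$ is an affine $d$-plane. For an open ball $B$, set
\[
\W_B(\mu,\nu)=\sup\Big\{\Big|\int\psi\,d(\mu-\nu)\Big|\,;\ \Lip\psi\le1,\ \psi=0\text{ outside }B\Big\}.
\]

\begin{definition}
For $y\in\Sigma$, $t>0$ and $B=B(y,t)$, set
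\begin{align}
\alpha_d(y,t)&=\inf_{\dist(y,V)<t/2}\ \frac1t\,\W_B\Big(\frac{\mu}{\mu(B)},\frac{\Hd|_V}{\Hd(V\cap B)}\Big),\\
\ta(y,t)&=\inf_{\theta>0,\ \dist(y,V)\le t/2}\ \frac{\W_B(\mu,\theta\Hd|_V)}{\theta\, t^{d+1}}.
\end{align}
\end{definition}

The first number is the one used by Azzam, David and Toro \cite{ADT}. Taking $\theta=\mu(B)/\Hd(V\cap B)$ shows that $\ta\le\alpha_d\le2$. So a hypothesis on $\ta$ is weaker than the same hypothesis on $\alpha_d$.

\begin{definition}
An \emph{$L$-piece} of $B=B(x,r)$ is a Borel set $A\subset B$ that admits an $L$-bi-Lipschitz map into $\R^d$ and satisfies
\[
L^{-1}\frac{\Hd(E)}{r^d}\le\frac{\mu(E)}{\mu(2B)}\le L\,\frac{\Hd(E)}{r^d}\quad\text{for all Borel sets }E\subset A.
\]
\end{definition}

The main theorem of \cite{ADT} concerns a doubling measure $\mu$ and a ball $B$ centered on $\Sigma$ such that
\begin{equation}\label{adt}
\int_{2B}\int_0^{2r}\alpha_d(y,t)\,\frac{dt}t\,d\mu(y)\le C_1\mu(B).
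\end{equation}
It gives, for each $\gamma>0$, an $L$-piece $A$ with $\mu(B\sm A)\le\gamma\mu(B)$ and $L=L(n,d,\CD,C_1,\gamma)$. The authors point out that the exponent in \eqref{adt} should be $2$, as it is in Tolsa's theorem for Ahlfors regular measures \cite{T1}.

Since then, Orponen \cite{Or} has treated the case $n=d=1$, where the square Carleson condition makes a doubling measure an $A_\infty$ weight. Azzam, Tolsa and Toro \cite{ATT} settled the qualitative question: a pointwise doubling measure is rectifiable when the square function of its $\alpha$-numbers is finite almost everywhere. D\k{a}browski \cite{Da} replaced pointwise doubling by a condition on $\beta_2$-numbers. Jeznach \cite{Je} studied small Carleson constants for Ahlfors regular measures. To our knowledge, the main theorem of \cite{ADT} was not known with exponent $2$ when $n>1$.

Our first statement assumes no doubling.

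\begin{theorem}\label{main}
Let $\mu$ be a Radon measure on $\R^n$, let $B=B(x,r)$ satisfy $\mu(2B)>0$, and suppose that
\begin{equation}\label{hyp}
\int_{2B}\int_0^{r}\ta(y,t)^2\,\frac{dt}t\,d\mu(y)\le C_1\mu(2B).
\end{equation}
For $0<\gamma<1$, put $\Theta=r^{-d}\mu(2B)$ and $L=\exp(C(1+C_1)/\gamma)$, where $C$ depends only on $d$. There are a Borel set $A\subset B\cap\Sigma$ with $\mu(B\sm A)\le\gamma\mu(2B)$ and a map $f:A\to\R^d$ with the following properties.
\begin{enumerate}
\item For $y\in A$, the limit $\theta(y)=\lim_{t\to0}\mu(B(y,t))/(\Theta t^d)$ exists and lies in $(0,L]$. Moreover $\mu|_A=\Theta\,\theta\,\Hd|_A$.
\item For $y,z\in A$,
\begin{equation}\label{bilip}
L^{-1}\min(\theta(y),\theta(z))^{1/d}\,|y-z|\le|f(y)-f(z)|\le L|y-z|.
\end{equation}
\item $L^{-1}\mu(E)\le\Theta\,\Hd(f(E))\le L\mu(E)$ for all Borel sets $E\subset A$.
\end{enumerate}
\end{theorem}

Thus low density is the only obstacle to a large bi-Lipschitz piece. Doubling removes this obstacle.

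\begin{theorem}\label{doub}
Let $\mu$ be doubling with constant $\CD$, and let $B$ satisfy \eqref{hyp} and $\mu(2B)>0$. For $0<\gamma<1$, $B$ has an $L$-piece $A$ with $\mu(B\sm A)\le\gamma\mu(2B)$ and
\begin{equation}\label{L}
L=\CD^{\,C(1+C_1)/\gamma},\qquad C=C(d).
\end{equation}
\end{theorem}

Since $\ta^2\le2\alpha_d$, the main theorem of \cite{ADT} follows by applying this with $\gamma/\CD$. In positive codimension, \eqref{L} has the right form in all three parameters.

\begin{proposition}\label{sharp}
Let $n>d$. There is $c=c(d)>0$ with the following property. If $\gamma\le c$ and $C_1,\CD\ge1/c$, there are a measure $\mu$ that is doubling with constant $\CD$, and a ball $B$ centered on $\Sigma$, such that
\[
\int_{2B}\int_0^\infty\alpha_d(y,t)^2\,\frac{dt}t\,d\mu(y)\le C_1\mu(2B),
\]
while every Borel set $A\subset B$ with $\mu(B\sm A)\le\gamma\mu(2B)$ that admits an $L$-bi-Lipschitz map into $\R^d$ has $L\ge\CD^{\,cC_1/\gamma}$.
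\end{proposition}

Letting $\CD\to\infty$, we see that doubling cannot be dropped from Theorem \ref{doub}, and that the density factor cannot be dropped from \eqref{bilip}. For small constants, doubling is not needed. The next result is the counterpart of the small constant theorem of \cite{ADT}.

\begin{theorem}\label{small}
There is $c=c(d)>0$ with the following property. Let $\mu$ be a Radon measure, $B=B(x,r)$, $0<\gamma<1$, and suppose that
\[
\int_{2B}\int_0^{4r}\ta(y,t)^2\,\frac{dt}t\,d\mu(y)\le c\gamma^3\mu(B).
\]
Then there are $\theta_0>0$ and a Borel set $A\subset B$, contained in a $\gamma$-Lipschitz graph of dimension $d$, such that $\mu(B\sm A)\le\gamma\mu(B)$ and $(1-\gamma)\theta_0\Hd\le\mu\le(1+\gamma)\theta_0\Hd$ on $A$.
\end{theorem}

Finally, the square condition is necessary.

\begin{theorem}\label{char}
Let $\mu$ be doubling. The following are equivalent, where $B=B(x,r)$ ranges over all balls centered on $\Sigma$.
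\begin{enumerate}[(a)]
\item There is $C_1$ such that $\int_B\int_0^r\alpha_d(y,t)^2\frac{dt}t\,d\mu(y)\le C_1\mu(B)$ for every $B$.
\item The same holds with $\ta$ in place of $\alpha_d$.
\item For each $\gamma\in(0,1)$ there is $L$ such that every $B$ has an $L$-piece $A$ with $\mu(B\sm A)\le\gamma\mu(B)$.
\item There are $\gamma\in(0,1)$ and $L$ for which this holds.
\end{enumerate}
\end{theorem}

Condition (c) is the notion of uniform rectifiability that \cite{ADT} uses for doubling measures. We make no attempt to optimize the constants in the implication (d)$\Rightarrow$(a).

\subsection{Outline}

Section \ref{prelim} attaches a plane and a density to most points and scales. The estimates there are variants of ones in \cite{T1,ADT,ATT}.

Section \ref{mart} shows that the plane and the logarithm of the density form a finite sum of $L^2(\mu)$ martingales, up to errors controlled by $\ta^2$. Orthogonality was used to control the density in \cite{ATT}, after projecting $\mu$ on an approximating surface, and dyadic martingales appear in \cite{Or}. Here we need no approximating surface, and we treat the plane and the density together.

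Section \ref{ex} proves Proposition \ref{sharp}. The example is related to the counterexample in \cite{ATT}. Section \ref{secsmall} proves Theorem \ref{small}.

Section \ref{secmain} proves Theorems \ref{main} and \ref{doub}. The regularized stopping function, and the idea of nesting projections inside each other, come from David and Semmes \cite{DS} and are used in \cite{ADT}. To do without doubling, we give each piece of $\Sigma$ a target cube whose volume is proportional to its mass. We make room for these cubes by a Calder\'on--Zygmund decomposition. Packings of cubes were used to build Lipschitz maps in \cite{BS}.

Section \ref{UR} proves Theorem \ref{char}, with the help of Tolsa's theorem on the quadratic Wasserstein distance \cite{T2}.

\section{Preliminary Results}\label{prelim}

\subsection{Notation and comparison of flat measures}

Until Section \ref{UR}, the constants $C$, $c$ and those implied by $O(\cdot)$ and $\approx$ depend only on $d$. Operators carry the Hilbert--Schmidt norm. Pairing with unit vectors shows that $\W_B$ also controls Lipschitz test functions with values in a Hilbert space.

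For $\nu=\theta\Hd|_V$, let $P_\nu$ be the orthogonal projection on the vector space parallel to $V$. We use the same letter for a projection and its range. Let $h_\nu(w)$ be $w$ minus its nearest point in $V$, and set
\[
\Phi(\nu)=(\log\theta,P_\nu).
\]

We shall use a standard fact \cite[Theorems 2.12, 6.9, 16.2]{Ma}.

\medskip\noindent{\bf (D)} \emph{Let $E$ be a Borel subset of a $d$-dimensional Lipschitz graph, on which $0<\limsup_{t\to0}t^{-d}\mu(B(y,t))<\infty$. Then $\mu$ and $\Hd$ have the same null sets in $E$. The limit of $t^{-d}\mu(B(y,t))$ exists almost everywhere on $E$, and it is the density of $\mu|_E$ with respect to $\Hd$.}

\begin{lemma}\label{comp}
Let $\nu=\theta\Hd|_V$ and $\nu'=\theta'\Hd|_{V'}$, where both planes are within $0.7s$ of $z$. If $\W_{B(z,s)}(\nu,\nu')\le a(\theta+\theta')s^{d+1}$ with $a\le c$, then
\[
|\Phi(\nu)-\Phi(\nu')|+s^{-1}\sup_{B(z,s)}|h_\nu-h_{\nu'}|\le Ca.
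\]
\end{lemma}

\begin{proof}
Take $z=0$, $s=1$ and $\psi(w)=(1-|w|)_+$. Testing with $\psi$ gives $\theta\approx\theta'$. Testing with $\psi|h_{\nu'}|$ gives $\int_V\psi|h_{\nu'}|\,d\Hd\le Ca$. The map $h_{\nu'}$ is affine, and $\psi\ge1/5$ on a disc of radius $1/10$ in $V$. Hence $|h_{\nu'}|\le Ca$ on $V\cap B(0,2)$. Consequently
\[
|P_\nu-P_{\nu'}|^2=2|(I-P_{\nu'})P_\nu|^2\le Ca^2,
\]
and $|h_\nu-h_{\nu'}|\le Ca$ on $B(0,1)$. Finally, $\int_V\psi\,d\Hd$ is a Lipschitz function of $\dist(0,V)\in[0,0.7]$. A second test with $\psi$ therefore gives $\theta'/\theta=1+O(a)$.
\end{proof}

\subsection{Regular points}

In the proofs of Theorems \ref{main}, \ref{doub} and \ref{small} we take $B=B(0,1)$. Set $t_k=2^{-k}$, and for $y\in\Sigma$ and $k\ge12$ set
\[
J(y)=\int_0^1\ta(y,t)^2\frac{dt}t,\qquad a_k(y)^2=\int_{t_k/200}^{2000t_k}\ta(y,t)^2\frac{dt}t.
\]
Then $\sum_ka_k^2\le CJ$. Fix a small $\varepsilon=\varepsilon(d)$. We say that $y$ is \emph{regular at} the generation $k$ if $k\ge12$ and $a_k(y)\le\varepsilon$. Otherwise $y$ is \emph{irregular at} $k$.

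\begin{lemma}\label{reg}
If $y$ is regular at $k$, there is a flat measure $\nu_{y,k}=\theta_k(y)\Hd|_{V_k(y)}$ with
\begin{equation}\label{flat}
\W_{B(y,1000t_k)}(\mu,\nu_{y,k})\le Ca_k(y)\theta_k(y)t_k^{d+1},\qquad\dist(y,V_k(y))\le t_k/100.
\end{equation}
\end{lemma}

\begin{proof}
When $\ta(y,t)$ is small, the infimum that defines it is attained. Indeed, the quotient tends to $\infty$ as $\theta\to0$ and is at least $c$ for large $\theta$.

Let $I$ be the first integer with $2000\cdot0.9^I\le1/100$. For $0\le i\le I$, choose $s_i\in2000t_k\,[0.9^{i+1},0.9^i]$ with $\ta(y,s_i)\le Ca_k(y)$. Let $\nu_i$ be a minimizer, with plane $V_i$. Since $s_i/2\le0.7s_{i+1}$, Lemma \ref{comp} compares $\nu_i$ and $\nu_{i+1}$ in $B(y,s_{i+1})$. It follows that $\dist(y,V_0)\le s_I/2+C\varepsilon t_k\le t_k/100$. Take $\nu_{y,k}=\nu_0$.
\end{proof}

Write $\Phi_k(y)=\Phi(\nu_{y,k})$. Testing \eqref{flat} with bump functions gives
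\begin{equation}\label{mass}
c\,\theta_k(y)t_k^d\le\mu(B(y,t_k/2))\le\mu(B(y,500t_k))\le C\theta_k(y)t_k^d.
\end{equation}
Suppose in addition that $y'$ is regular at $k'\in\{k,k+1\}$ and $|y-y'|\le200t_k$. Lemma \ref{comp} gives
\begin{equation}\label{near}
|\Phi_k(y)-\Phi_{k'}(y')|+t_k^{-1}\sup_{B(y,300t_k)}|h_{\nu_{y,k}}-h_{\nu_{y',k'}}|\le C(a_k(y)+a_{k'}(y'))\le\frac1{100}.
\end{equation}
In particular,
\begin{equation}\label{onplane}
\dist(y',V_k(y))\le t_k/50.
\end{equation}
Projecting on $V_k(y)$, we deduce that
\begin{equation}\label{count}
\parbox{0.8\textwidth}{a ball of radius $100t_k$ contains at most $C$ points that are regular at $k$ and at mutual distances at least $t_k/4$.}
\end{equation}
This is why no constant will depend on $n$.

\section{The squared numbers control the planes and the densities}\label{mart}

A \emph{$\lambda$-jump} of $y$ is an interval $[k,l]$ of generations, all regular for $y$, such that $|\Phi_l(y)-\Phi_k(y)|\ge\lambda$. Two jumps are \emph{nonoverlapping} if they share at most an endpoint.

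\begin{proposition}\label{jumps}
For $0<\lambda\le1$ there is a Borel function $N_\lambda\ge0$ on $\Sigma\cap B(0,3/2)$ such that $y$ has at most $N_\lambda(y)$ nonoverlapping $\lambda$-jumps, and
\[
\int N_\lambda\,d\mu\le C\lambda^{-2}\int_{2B}J\,d\mu.
\]
\end{proposition}

\subsection{A linearization}

Write $v\odot v'=v\otimes v'+v'\otimes v$. Let $x$ be regular at $k$, and let $\theta$, $P$, $h$ be the data of $\nu=\nu_{x,k}$. Choose a $t_k^{-1}$-Lipschitz function $\chi$ with $\one_{B(x,8t_k)}\le\chi\le\one_{B(x,10t_k)}$. For a smooth function $G$ on $\R^n$, set
\begin{equation}\label{T}
T_{x,k}G(z)=\frac1\theta\int\chi(w)\Big(G(P(z-w)),\ h(w)\odot P\nabla G(P(z-w))\Big)\,d(\mu-\nu)(w).
\end{equation}
This depends only on the restriction of $G$ to $P$. The next lemma says that, up to quadratic errors, $T_{x,k}G$ changes only in an explicit way when the reference flat measure is changed.

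\begin{lemma}\label{change}
Let $y$ and $x$ be regular at $k$, with $|x-y|\le4t_k$. Let $k'\in\{k,k+1\}$, and assume that $y$ is also regular at $k'$. Let $G$ be supported in $B(0,t_k)$, with derivatives of order $j\le3$ bounded by $Ct_k^{-d-j}$. Then
\[
T_{x,k}G(y)=T_{y,k'}G(y)+\Big(\int_PG\,d\Hd\Big)\big(\Phi_{k'}(y)-\Phi_k(x)\big)+O(a^2+\omega),
\]
where $a=a_k(x)+a_{k'}(y)$ and $\omega=\mu(B(y,t_k))^{-1}\int_{B(y,20t_k)}a_k^2\,d\mu$.
\end{lemma}

\begin{proof}
Rescale so that $t_k=1$. Primes refer to $\nu'=\nu_{y,k'}$. Write $T_{x,k}G(y)=\int\chi\mathcal K\,d(\mu-\nu)$ and $T_{y,k'}G(y)=\int\chi'\mathcal K'\,d(\mu-\nu')$.

Both cutoffs equal $1$ on $B(y,4)$ and vanish outside $B(y,14)$. If $\mathcal K(w)\ne0$ and $|w-y|\ge4$, then $|P(w-y)|\le1$, so $\dist(w,V)\ge2$. By \eqref{onplane}, the points of $\Sigma\cap B(y,14)$ with this property are irregular at $k$. Their mass is therefore at most $C\theta\omega$. Also, $\mathcal K$ vanishes on $(V\cup V')\sm B(y,4)$, by \eqref{near}. Hence
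\[
T_{x,k}G(y)=\int\chi'\mathcal K\,d(\mu-\nu')+\int\mathcal K\,d(\nu'-\nu)+O(\omega).
\]
By \eqref{near}, $\chi'(\mathcal K-\mathcal K')$ is $Ca/\theta$-Lipschitz. So \eqref{flat} shows that the first integral is $T_{y,k'}G(y)+O(a^2)$.

For the second integral, note that $V'$ is the graph over $V$ of an affine map whose linear part $D$ satisfies $|D|\le Ca$. The area factor of this graph is a constant $1+O(a^2)$, and $P'=P+D+D^*+O(a^2)$. An integration by parts on $V$ gives
\[
\int\mathcal K\,d\nu'=\frac{\theta'}\theta(1+O(a^2))\Big(\int_PG\Big)(1,D+D^*),\qquad\int\mathcal K\,d\nu=\Big(\int_PG\Big)(1,0).
\]
Since $\theta'/\theta-1=\log(\theta'/\theta)+O(a^2)$, the lemma follows.
\end{proof}

\subsection{The increments are sums of bumps with mean zero}

Fix $k\ge12$. Take a maximal $t_k$-separated set of points $w\in\Sigma\cap B(0,3/2)$ that are regular at $k$. For each $w$, choose $x\in\Sigma\cap B(w,t_k)$ such that $a_k(x)^2$ is at most both $a_k(w)^2$ and the $\mu$-average of $a_k^2$ on $B(w,t_k)$. Let $X_k$ be the family of these \emph{centers}. They are regular at $k$. Every point of $\Sigma\cap B(0,3/2)$ that is regular at $k$ is within $2t_k$ of a center. By \eqref{count}, the balls $B(x,40t_k)$ have bounded overlap. Set
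\[
\hat a_x^2=\frac1{\mu(B(x,t_k))}\int_{B(x,40t_k)}a_k^2\,d\mu,\qquad\bar a_k=a_k+\sum_{x\in X_k}\hat a_x\one_{B(x,15t_k)}.
\]
By \eqref{mass} and \eqref{near}, $a_k(x)\le C\hat a_x$ and
\begin{equation}\label{abar}
\int_{2B}\sum_k\bar a_k^2\,d\mu\le C\int_{2B}J\,d\mu.
\end{equation}

\begin{lemma}\label{bumps}
There are functions $g_x$, $x\in X_k$, supported in $B(x,4t_k)$, with
\[
\int g_x\,d\mu=0,\qquad|g_x|+t_k\Lip g_x\le C\hat a_x,
\]
and with the following property. Set $S_l=\sum_{k<l}\sum_{x\in X_k}g_x$. If $y\in\Sigma\cap B(0,3/2)$ is regular at all generations in $[k,l]$, then
\begin{equation}\label{incr}
\big|\Phi_l(y)-\Phi_k(y)-(S_l(y)-S_k(y))\big|\le C(a_k(y)+a_l(y))+C\sum_{j=k}^l\bar a_j(y)^2.
\end{equation}
\end{lemma}

\begin{proof}
Choose a smooth function $\varphi$ supported in $(-1,1)$ such that $\varphi_s(u)=s^{-d}\varphi(|u|^2/s^2)$ has integral $1$ on every $d$-dimensional subspace. For $e\in\R^n$, set
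\[
Y^e(u)=\langle e,u\rangle\int_{t_{k+1}}^{t_k}\varphi_s(u)\frac{ds}s,\qquad\psi=\varphi_{t_{k+1}}-\varphi_{t_k}.
\]
Both $Y^e$ and $\psi$ have integral $0$ on every $d$-dimensional subspace $P$. The restriction of $Y^e$ to $P$ depends only on $Pe$. If $(e_i)$ is an orthonormal basis of $P$, then $\sum_i\partial_{e_i}Y^{e_i}=\psi$ on $P$, because $s\partial_s\varphi_s=-\mathrm{div}_P(u\varphi_s)$ there.

Take smooth radial bumps $\zeta_x$, equal to $1$ on $B(x,3t_k)$ and supported in $B(x,4t_k)$. Put $\phi_x=\zeta_x/\Xi(\sum_{x'}\zeta_{x'})$, where $\Xi\ge1/2$ is a fixed smooth function with $\Xi(s)=s$ for $s\ge1$. Then $\sum_x\phi_x=1$ near every point of $\Sigma\cap B(0,3/2)$ that is regular at $k$. With $(e_i)$ an orthonormal basis of $P_{\nu_{x,k}}$, set
\[
\tilde g_x=\sum_i\partial_{e_i}\big(\phi_x\,T_{x,k}Y^{e_i}\big).
\]
Differentiating \eqref{T} and using \eqref{flat} gives $|\tilde g_x|+t_k\Lip\tilde g_x\le Ca_k(x)$. Since $\tilde g_x$ is a divergence along $V_k(x)$, we have $\int\tilde g_x\,d\nu_{x,k}=0$. A second use of \eqref{flat} gives
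\[
\Big|\int\tilde g_x\,d\mu\Big|\le Ca_k(x)^2\mu(B(x,t_k)).
\]
So we obtain a function $g_x$ with mean zero by subtracting a multiple $O(a_k(x)^2)\zeta_x$ from $\tilde g_x$.

Now let $y$ be regular at $k$ and $k+1$. We have
\[
\tilde g_x(y)=\phi_x(y)\,T_{x,k}\psi(y)+T_{x,k}Y^{\nabla\phi_x(y)}(y).
\]
Lemma \ref{change} lets us replace $T_{x,k}$ by $T_{y,k}$ in both terms, with an error $O(\bar a_k(y)^2)$. Since $\sum_x\phi_x(y)=1$ and $\sum_x\nabla\phi_x(y)=0$,
\[
\sum_{x\in X_k}g_x(y)=T_{y,k}\psi(y)+O(\bar a_k(y)^2).
\]
Set $\Psi_k(y)=\Phi_k(y)+T_{y,k}\varphi_{t_k}(y)$. Lemma \ref{change}, with $x=y$, $k'=k+1$ and $G=\varphi_{t_{k+1}}$, gives
\[
\Psi_{k+1}(y)-\Psi_k(y)=T_{y,k}\psi(y)+O(\bar a_k(y)^2+a_{k+1}(y)^2).
\]
Sum over the generations, and note that $|\Psi_k(y)-\Phi_k(y)|\le Ca_k(y)$ by \eqref{flat}.
\end{proof}

\subsection{Martingales}

\begin{proof}[Proof of Proposition \ref{jumps}]
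By \eqref{count}, we can split the centers into $C$ classes with two properties. In each class the generations are congruent modulo $4$, and centers of the same generation $k$ are $10t_k$-separated. Fix a class, and let $S'_k$ be the corresponding part of $S_k$.

Let $U_k$ be the union of the balls $B(x,4t_j)$, over the centers of the class with generation $j\ge k$. We claim that the components of $U_k$ have diameter at most $10t_k$. It is enough to treat finitely many generations, and we argue by downward induction. A component formed by balls of generations larger than $j$ has diameter at most $10t_j/16$, so it meets at most one ball of generation $j$. The components obtained by adding generation $j$ thus have diameter at most $8t_j+20t_j/16\le10t_j$. This proves the claim.

Let $E_k$ be the operator on $L^2(2B,\mu)$ that averages on each component of $U_k$ and is the identity outside $U_k$. Since $U_{k+1}\subset U_k$, these are the conditional expectations of an increasing filtration. We have $E_kg_x=0$ when $x$ is a center of the class with generation at least $k$. Therefore $M_k=E_kS'_k$ is a martingale, with $M_{12}=0$.

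If $x$ has generation $j<k$, then $|g_x-E_kg_x|\le C2^{j-k}\hat a_x\one_{B(x,15t_j)}$. Hence $|S'_k-M_k|\le C\sum_{j<k}2^{j-k}\bar a_j$, and so
\begin{equation}\label{sq}
\sum_k|S'_k-M_k|^2+\sum_k|M_{k+1}-M_k|^2\le C\sum_k\bar a_k^2.
\end{equation}

We now use the usual stopping time proof of the martingale jump inequality (compare \cite{Le}). For $\lambda'>0$, stop each time $M$ has moved by at least $\lambda'/2$ since the previous stop. An interval on which $M$ changes by $\lambda'$ contains a stop other than its left endpoint. By orthogonality, the integral of the number of stops is at most $4(\lambda')^{-2}\sum_k\|M_{k+1}-M_k\|_2^2$.

By \eqref{incr}, on any $\lambda$-jump $[k,l]$ of $y$ one of the following occurs.
\begin{itemize}
\item The martingale of some class changes by at least $c\lambda$.
\item At $j=k$ or $j=l$, either $a_j$ or some $|S'_j-M_j|$ is at least $c\lambda$.
\item $\sum_{j=k}^l\bar a_j^2\ge c\lambda$.
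\end{itemize}
So we may take for $N_\lambda$ the total number of stops with $\lambda'=c\lambda$, plus $C\lambda^{-2}\sum_k\bar a_k^2$. Its integral is controlled by \eqref{sq} and \eqref{abar}.
\end{proof}

\section{Some examples}\label{ex}

We prove Proposition \ref{sharp}. It is enough to work in $\R^{d+1}$. We take $\mu=\Hd|_{\R^d}\times\omega$, where $\omega$ is a finitely supported probability measure on $[0,1]$.

Let $y\in\Sigma$ have last coordinate $g$, let $I=(g-t,g+t)$, and let $|g'-g|<t/2$. Then
\begin{equation}\label{prod}
\alpha_d(y,t)\le\frac C{t\,\omega(I)}\int_I|u-g'|\,d\omega(u).
\end{equation}
To see this, rescale so that $t=1$. The integral of a test function on the plane at height $u$ differs from its value at height $g'$ by at most $C|u-g'|$. The same is true of the area of the section of $B(y,1)$, and at height $g'$ this area is at least $c$. Taking quotients gives \eqref{prod} when the right side is small. Otherwise \eqref{prod} is trivial.

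We build $\omega$ from a finite tree of intervals, starting from $[0,1]$ with mass $1$. To \emph{$q$-split} an interval $[v,v+s]$ of mass $w$ is to replace it with the intervals
\[
[v+4^{-i}s,\ v+4^{-i}s+s'],\qquad1\le i\le q,\quad s'=4^{-q-1}s,
\]
each of mass $w/q$. Each leaf carries an atom at its left endpoint. An interval of length $s$ in the tree is at distance at least $11s$ from the mass outside it. If $g\in\supp\omega$ lies in a child of $[v,v+s]$ and $s'<t\le s$, then $\omega(g-t,g+t)\ge w/q$ and $\omega(g-4t,g+4t)\le w$. It follows that $\mu$ is doubling with constant $Cq$, where $q$ is the largest splitting number used.

\begin{lemma}
If the height $g$ of $y\in\Sigma$ lies in a leaf of depth $l$, then $\int_0^\infty\alpha_d(y,t)^2\frac{dt}t\le C(1+l)$.
\end{lemma}

\begin{proof}
For $t>1$, \eqref{prod} gives $\alpha_d\le C/t$. Below the length of the leaf, $\alpha_d=0$. It remains to bound by $C$ the contribution of $s'<t\le s$, when $g$ lies in the $i$-th child of $[v,v+s]$.

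If $t\le4^{-i-1}s$, then $I$ meets no other child, and \eqref{prod} with $g'=g$ gives $\alpha_d\le Cs'/t$. The range $4^{-i-1}s\le t\le4^{-i+1}s$ contributes at most $C$.

Finally let $4^{-j}s\le t\le4^{-j+1}s$ with $1\le j<i$, and take $g'=v$. The interval $I$ contains the children of index larger than $j$, so $\omega(I)\ge(q-j)w/q$. Summing a geometric series gives $\int_I|u-v|\,d\omega\le Ctw/q$. Thus $\alpha_d\le C/(q-j)$, and these bounds are square summable in $j$.
\end{proof}

Choose $m$ with $2\cdot4^d\gamma\le2^{-m}<4^{d+1}\gamma$. Perform $m$ successive $2$-splittings, leaving one child as a leaf each time. Then $q$-split the remaining interval and all its descendants, for $N$ generations. This last part produces $q^N$ planes, each with density $2^{-m}q^{-N}$. The mean depth is at most $3+2^{-m}N$.

Let $B$ be a ball of radius $2$ centered on $\Sigma$, so that $1\le\mu(2B)\le4^d$. The hypotheses of Proposition \ref{sharp} hold with $N=\lfloor c'C_1/\gamma\rfloor$ and $q=\lfloor c'\CD\rfloor$, for a small $c'=c'(d)$.

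The last $q^N$ planes carry mass at least $2^{-m}$ in $B$. If $\mu(B\sm A)\le\gamma\mu(2B)$, then $A$ contains mass at least $2^{-m}/2$ from them, so $\Hd(A)\ge q^N/2$. If $A$ has an $L$-bi-Lipschitz image in $\R^d$, that image lies in a ball of radius $4L$, so $\Hd(A)\le(4L^2)^d$. Hence $L\ge\CD^{\,cC_1/\gamma}$. \qed

\section{Proof of the small constant theorem - Theorem \ref{small}}\label{secsmall}

Let $\lambda=c_1\gamma$, with $c_1=c_1(d)$ small. Let $A$ be the set of $y\in\Sigma\cap B$ such that $\int_0^4\ta(y,t)^2\frac{dt}t\le\lambda^2$ and $N_\lambda(y)<1$. By Proposition \ref{jumps} and Chebyshev's inequality, $\mu(B\sm A)\le\gamma\mu(B)$ if $c$ is small enough.

Let $y\in A$. For $i\ge0$, choose $s_i\in4\,[0.9^{i+1},0.9^i]$ with $\ta(y,s_i)\le C\lambda$, and a minimizer $\nu_i(y)$. We apply Lemma \ref{comp} to consecutive terms and sum a geometric series. This shows that the plane of $\nu_i(y)$ passes within $C\lambda s_i$ of $y$.

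The point $y$ is regular at every $k\ge12$ and has no $\lambda$-jump. When $t_{k+1}<s_i\le t_k$, Lemma \ref{comp} compares $\nu_i(y)$ with $\nu_{y,k}$. The remaining indices $i$ are bounded in number. Thus all the $\Phi(\nu_i(y))$ are within $C\lambda$ of each other.

Given $y\ne y'$ in $A$, let $i\ge0$ be the largest index with $4\cdot0.9^{i+1}\ge1.8|y-y'|$. Apply Lemma \ref{comp} to $\nu_i(y)$ and $\nu_i(y')$, in the ball of radius $|y-y'|$ centered at the midpoint. Their values of $\Phi$ differ by at most $C\lambda$, and $y'$ is within $C\lambda|y-y'|$ of the plane of $\nu_i(y)$.

So there is a single pair $(\log\theta_0,P)$ within $C\lambda$ of every $\Phi(\nu_i(y))$, and $|(I-P)(y-y')|\le C\lambda|y-y'|$ on $A$. By Kirszbraun's theorem, $A$ lies in a $C\lambda$-Lipschitz graph. Moreover
\[
\int(s_i-|w-y|)_+\,d\mu(w)=(1+O(\lambda))\,\frac{\theta_0s_i^{d+1}}{d+1}\qquad(y\in A,\ i\ge0).
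\]
Hence (D) applies on $A$, and the density is $(1+O(\lambda))\theta_0$. \qed

\section{Proof of the main theorem - Theorems \ref{main} and \ref{doub}}\label{secmain}

Normalize so that $B=B(0,1)$ and $\mu(2B)=1$. For $y\in\Sigma\cap B(0,3/2)$, let $N(y)$ be $N_{1/20}(y)$ plus the number of generations $k\ge-2$ at which $y$ is irregular. Thus $N\ge1$, and Proposition \ref{jumps} gives
\begin{equation}\label{N}
\int_{B(0,3/2)}N\,d\mu\le C(1+C_1).
\end{equation}

\subsection{Density control}

\begin{lemma}\label{dens}
For $y\in\Sigma\cap B(0,3/2)$ and $0<s\le t\le4$,
\[
s^{-d}\mu(B(y,s))\le e^{CN(y)}\,t^{-d}\mu(B(y,t)).
\]
In particular $\mu(2B\cap B(y,s))\le e^{CN(y)}s^d$ for all $s>0$. If $\mu$ is doubling, then also $s^{-d}\mu(B(y,s))\ge\CD^{-CN(y)}$ for $s\le1$.
\end{lemma}

\begin{proof}
Put $\Theta_k=t_k^{-d}\mu(B(y,t_k))$. Always $\Theta_{k+1}\le2^d\Theta_k$, and $\Theta_{k+1}\ge\Theta_k/\CD$ in the doubling case. We use these bounds when $k$ or $k+1$ is irregular.

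On a run of consecutive regular generations, $\Theta_k\approx\theta_k(y)$ by \eqref{mass}. Cut the run greedily into $1/20$-jumps and a remainder. By \eqref{near}, $\log\theta_k(y)$ varies by at most $1/10$ on each part. There are at most $N(y)$ runs and at most $N(y)$ jumps in all. The lemma follows, since $B(y,1/2)\subset2B\subset B(y,4)$.
\end{proof}

\subsection{Stopping time regions}

We construct a tree of \emph{clusters}. A cluster is a Borel set $F\subset\Sigma$ together with a generation $k$. Its \emph{size} is $t(F)=t_k$, which need not bound its diameter. Each cluster is partitioned into countably many children, of size at most $t(F)/2$, and a set of \emph{terminal} points, which may be empty. Children of measure zero are not divided further.

If $y$ lies in a child $W$ of $F$, its \emph{margin} is
\[
u(y)=\min\big(1,\dist(y,F\sm W)/t(W)\big).
\]
We shall arrange that every cluster satisfies
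\begin{equation}\label{thin}
\mu\{y\text{ in a child of }F\,;\ u(y)<\tau\}\le C\tau^{1/4}\mu(F)\qquad(\tau>0).
\end{equation}
The following averaging argument will be used three times. Suppose that a random partition gives each point a margin less than $\tau$ with probability at most $C\tau$. Then the expectation of $\int_Fu^{-1/2}d\mu$ is at most $C\mu(F)$. So some realization satisfies \eqref{thin}, even with $\tau^{1/2}$ in place of $\tau^{1/4}$.

The root is $F_0=\Sigma\cap B(0,R)$, with generation $-2$. We choose $R\in[1,3/2]$ by averaging, so that the points of $F_0$ with margin less than $\tau$ relative to $\Sigma$ have mass at most $C\tau^{1/4}$.

Let $b=b(d)>0$ be a constant to be chosen in Lemma \ref{total}. No constant in this subsection depends on $b$. A cluster $F$ of generation $k$ is \emph{full} if $\diam F\le t_k$ and some $x\in F$ is regular at $k$ and satisfies
\begin{equation}\label{full}
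\mu(F)\ge b\,\theta_k(x)t_k^d.
\end{equation}

\medskip\noindent{\bf Dividing a cluster that is not full.}
Take a maximal $t_{k+1}/4$-separated set $\{x_i\}$ of points of $F$ that are regular at $k+1$, and a radius $R\in[t_{k+1}/4,t_{k+1}/2]$. The children, all of generation $k+1$, are the sets
\[
F\cap B(x_i,R)\sm\bigcup_{j<i}B(x_j,R)
\]
and the \emph{leftover} $F\sm\bigcup_iB(x_i,R)$. Every point of the leftover is irregular at $k+1$. By \eqref{count}, each point is within $t_{k+1}$ of at most $C$ of the $x_i$. So averaging over $R$ gives \eqref{thin}.

\medskip\noindent{\bf Dividing a full cluster.}
Let $x$ be as in \eqref{full}. Put $\theta=\theta_k(x)$, and let $\pi$ be the orthogonal projection on $P=P_{\nu_{x,k}}$. By \eqref{mass}, $\mu(F)\le C\theta t_k^d$.

For $y\in F$, let $j(y)$ be the first $j\ge k$ such that $y$ is irregular at $j$ or $|\Phi_j(y)-\Phi_k(x)|>1/10$. Put $\xi(y)=t_{j(y)}$, with $\xi(y)=0$ if there is no such $j$. Set
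\[
\rho(z)=\inf_{y\in F}\big(|z-y|+\xi(y)\big),\qquad Z=F\cap\{\rho=0\}.
\]
The function $\rho$ is $1$-Lipschitz, and $\rho\le\xi\le t_k$ on $F$.

\begin{lemma}\label{graph}
For $y,y'\in F$, $p\in P$ and $s>0$,
\begin{gather}
|y-y'|\le2|\pi(y-y')|+3\rho(y)+3\rho(y'),\label{F1}\\
\mu\{z\in F\,;\ |\pi z-p|\le s,\ \rho(z)\le s\}\le C\theta s^d.\label{F2}
\end{gather}
Moreover $\mu(B(y,t))\approx\theta t^d$ for $y\in Z$ and $t\le t_k$.
\end{lemma}

\begin{proof}
Let $w,w'\in F$ satisfy $|w-w'|>\max(\xi(w),\xi(w'))$, and choose $j\ge k$ with $t_{j+1}<|w-w'|\le t_j$. Both points are regular at $j$. By \eqref{onplane}, they are within $t_j/50$ of $V_j(w)$, whose projection is within $1/10$ of $\pi$. Thus $|w-w'|\le2|\pi(w-w')|$. It follows that
\[
|w-w'|\le2|\pi(w-w')|+\xi(w)+\xi(w')\qquad\text{for all }w,w'\in F.
\]
The triangle inequality and the definition of $\rho$ now give \eqref{F1}.

By \eqref{F1}, the set in \eqref{F2} is empty or lies in a ball $B(w,12s)$ with $w\in F$ and $\xi(w)<2s$. If $12s>t_k$, we use $\mu(F)\le C\theta t_k^d$. Otherwise we apply \eqref{mass} to $w$, at the generation $j$ with $12s\le t_j<24s$. There $w$ is regular and $\theta_j(w)\approx\theta$.

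For the last assertion, let $j\ge k$ and apply \eqref{mass} to a point $w\in F$ with $|y-w|+\xi(w)<t_j/2$.
\end{proof}

We first cut $F\sm Z$ into \emph{cells}. Choose $U\in[1,2]$ uniformly at random. For each $j$, cut the layer $\{2^{-j}U<\rho\le2^{1-j}U\}$ by the preimages under $\pi$ of a randomly translated grid in $P$ with side $2^{-j}$. Give the resulting cells $W$ the size $t(W)=2^{-j-1}$. By \eqref{F1},
\begin{equation}\label{cell}
2t(W)<\rho\le8t(W)\text{ on }W,\qquad\diam W\le Ct(W).
\end{equation}
Since $\rho$ and $\pi$ are $1$-Lipschitz, a point has margin less than $\tau$ in its cell with probability at most $C\tau$. We fix a realization for which the points with such a margin have mass at most $C\tau^{1/2}\mu(F)$, for all $\tau$.

Many cells may project to the same place, or on top of $Z$. We now make room for them. Pick $p_W\in\pi(W)$ for each cell, and let $v$ be the measure on $P$ that puts mass $\mu(W)/\theta$ at each $p_W$. Let $\beta=\beta(d)$ be small. Let $\mathcal Q$ be the family of maximal dyadic cubes $Q\subset P$ whose side $\ell(Q)$ satisfies $\ell(Q)^d<\beta v(Q)$. These cubes contain $p_W$ for every cell of positive mass, and
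\begin{equation}\label{CZ}
\sum_{Q\in\mathcal Q}\theta\,\ell(Q)^d\le\beta\mu(F),\qquad v(Q)\le2^d\beta^{-1}\ell(Q)^d.
\end{equation}

For $Q\in\mathcal Q$, the \emph{host} $H_Q$ is the union of $Z\cap\pi^{-1}(Q)$ and of the cells with $p_W\in Q$ and $t(W)<\ell(Q)$. On $H_Q$ we have $\rho\le8\ell(Q)$ and $\dist(\pi y,Q)\le C\ell(Q)$. By Lemma \ref{graph},
\begin{equation}\label{host}
\diam H_Q\le C_2\ell(Q),\qquad\mu(H_Q)\le C\theta\,\ell(Q)^d,
\end{equation}
where $C_2$ is a power of $2$ and neither constant depends on $\beta$. Put $t(H_Q)=C_2\ell(Q)$. By \eqref{CZ} we can fix $\beta$ so small that
\begin{equation}\label{hostmass}
t(H_Q)\le t(F)/2,\qquad\sum_Q\mu(H_Q)\le\mu(F)/4.
\end{equation}

The children of $F$ are the hosts and the cells that were not absorbed in a host. The terminal set is $Z_F=Z\sm\pi^{-1}(\bigcup_{\mathcal Q}Q)$. We say that $H_Q$, and the remaining cells with $p_W\in Q$, are \emph{attached} to $Q$. Their sizes are at least $\ell(Q)$. By \eqref{CZ} and \eqref{host},
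\begin{equation}\label{att}
\sum_{W\text{ attached to }Q}\mu(W)\le C\theta\,\ell(Q)^d.
\end{equation}

It remains to check \eqref{thin} for points of hosts. Write $\tau=\sigma^2$, where we may assume $\sigma\le1/C_2$, and put $\ell=\ell(Q)$. Suppose that $y\in H_Q$, $y'\in F\sm H_Q$ and $|y-y'|<C_2\sigma^2\ell$.

If $\rho(y)>\sigma\ell$, then $y$ lies in a cell $W\subset H_Q$ with $t(W)\ge\sigma\ell/8$. Its margin in $W$ is less than $8C_2\sigma$. Such points have total mass at most $C\sigma^{1/2}\mu(F)$.

Otherwise $\rho\le2\sigma\ell$ at both $y$ and $y'$. Call \emph{anchor} of a point $z$ the point $\pi z$ if $z\in Z$, and the point $p_W$ if $z$ lies in a cell $W$. It is within $C\rho(z)$ of $\pi z$. The anchor of $y$ lies in $Q$. The anchor of $y'$ does not, since $y'$ lies in $Z$ or in a cell of size less than $\ell$. So $\pi y$ is within $C\sigma\ell$ of $\partial Q$. Cover this neighborhood by $C\sigma^{1-d}$ balls of radius $\sigma\ell$. By \eqref{F2}, these points $y$ have mass at most $C\sigma\theta\ell^d$. Summing over $Q$ with \eqref{CZ} completes the proof of \eqref{thin}.

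\subsection{A packing estimate}

\begin{lemma}\label{total}
If $b$ is small enough, then $\sum_F\mu(F)\le C(1+C_1)$, where the sum is over all clusters.
\end{lemma}

\begin{proof}
Let $F_0\supset F_1\supset\cdots$ be the clusters that contain $y$. Let $k_0<k_1<\cdots$ be their generations, and let $u_i(y)$ be the margin of $y$ in $F_i$. Let $\mathcal M_I\le I+1$ be the total mass of the clusters of depth at most $I$. This is the integral over $y$ of the number of indices $i\le I$ for which $F_i$ exists. Fix a large integer $m=m(d)$, and ignore the points of null clusters. We sort the indices into six types.

1. $F_i$ is full and $y$ is terminal in it. This happens at most once.

2. $F_i$ is full and $F_{i+1}$ is a host. By \eqref{hostmass}, these indices contribute at most $\mathcal M_I/4$.

3. $F_i$ is full and $F_{i+1}$ is a cell. By \eqref{cell}, $t(F_{i+1})<\xi(y)$, so $k_i\le j(y)<k_{i+1}$. Either $y$ is irregular at $j(y)$, or it is regular on $[k_i,j(y)]$. In the second case this interval is a $1/20$-jump, because $|\Phi_{k_i}(y)-\Phi_{k_i}(x)|\le1/100$ by \eqref{near}. There are at most $N(y)$ indices of this type.

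4. $F_i$ is not full, and $y$ is irregular at some generation in $[k_i,k_i+m]$. There are at most $(m+1)N(y)$ such indices.

5. $F_i$ is not full, $y$ is regular on $[k_i,k_i+m]$, and $\diam F_i>t(F_i)$. Only leftovers and cells can have a diameter larger than their size. Since $y$ is regular at $k_i$, the cluster $F_i$ is not a leftover. So it is a cell, and $i-1$ has type 3.

6. $F_i$ is not full, $y$ is regular on $[k_i,k_i+m]$, and $\diam F_i\le t(F_i)$. By \eqref{mass} and \eqref{near},
\[
\mu(B(y,2^{-m}t_{k_i}))\ge c\,2^{-m(d+1)}\theta_{k_i}(y)\,t_{k_i}^d.
\]
We take $b=c\,2^{-m(d+1)}$. Since $F_i$ is not full, it does not contain $\Sigma\cap B(y,2^{-m}t(F_i))$. Sizes are at least halved at each step, so $u_l(y)<2^{-m-(i-l)}$ for some $l\le i$. By \eqref{thin} and the choice of $F_0$, the indices of type 6 contribute at most
\[
C\sum_{q\ge0}2^{-(m+q)/4}\,(1+\mathcal M_I)\le\tfrac14(1+\mathcal M_I),
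\]
provided that $m$ is large enough.

Adding the six contributions gives $\mathcal M_I\le\frac12\mathcal M_I+2+C\int N\,d\mu$. Use \eqref{N} and let $I\to\infty$.
\end{proof}

In particular, almost every point of $F_0$ is terminal in some full cluster. Put $K=C(1+C_1)/\gamma$ and $\eta=K^{-4}$. Let $A$ be the set of $y\in\Sigma\cap B$ such that
\begin{itemize}
\item $N(y)\le K$;
\item $y$ is terminal in a cluster of depth at most $K$;
\item all the margins of $y$ are at least $\eta$.
\end{itemize}
By \eqref{N}, \eqref{thin} and Lemma \ref{total}, $\mu(B\sm A)\le\gamma$ if the constant in $K$ is large enough.

By Lemma \ref{graph}, each terminal set $Z_F$ lies in a Lipschitz graph, and (D) applies to it. After removing a null set from $A$, the density $\theta(y)$ exists and is positive on $A$, and $\mu|_A=\theta\Hd|_A$. From now on, $\Lambda$ denotes a quantity of the form $e^{CK}$, where $C$ may change from line to line. By Lemma \ref{dens}, $\theta\le\Lambda$ on $A$. This proves Part 1 of Theorem \ref{main}.

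\subsection{Big pieces of bi-Lipschitz images}

We use an elementary packing fact. If $\sum_is_i^d\le(s/2)^d$, then cubes of sides $s_i$ fit with disjoint interiors in a cube of side $s$. To see this, round each $s_i/s$ up to a power of $1/2$, and place the cubes as dyadic subcubes in decreasing order of size.

Let $\kappa=\kappa(d)$ be small. To each cluster $F$ of depth $i$ and positive mass we assign a closed cube $I(F)\subset\R^d$ of side
\[
s(F)=\kappa^i\mu(F)^{1/d}.
\]
The cube of the root is arbitrary, and we proceed downward.

If $F$ is not full and $\kappa\le1/6$, we can place the children $W$ so that the cubes $3I(W)$ lie in $I(F)$ and have disjoint interiors.

If $F$ is full, then $\pi(F)$ and all the $Q\in\mathcal Q$ lie in a cube of $P$ with side $C_3t(F)$. Let $S_F$ be a similarity from this cube onto $I(F)$. Its ratio is $\lambda_F=s(F)/(C_3t(F))$. By \eqref{full} and \eqref{mass},
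\begin{equation}\label{ratio}
\lambda_F^d\approx\kappa^{id}\theta.
\end{equation}
By \eqref{att} and \eqref{ratio}, if $\kappa$ is small enough, the children attached to $Q$ satisfy $\sum s(W)^d\le(\lambda_F\ell(Q)/6)^d$. We place them so that the cubes $3I(W)$ lie in the closure of $S_F(Q)$ and have disjoint interiors. Finally, set
\[
f=S_F\circ\pi\quad\text{on }Z_F.
\]
This defines $f$ on $A$, and $f(A\cap F)\subset I(F)$ for every cluster $F$.

Let $y\in A\cap F$. The margins of $y$ show that $\Sigma\cap B(y,\eta\,t(F))\subset F$. Every cluster other than a leftover has diameter at most $C$ times its size, and a leftover has half the size of its parent. Hence $\diam F\le C2^Kt(F)$. These two facts, with Lemma \ref{dens} and the bound $\kappa^{-K}\le\Lambda$, give
\begin{equation}\label{side}
\Lambda^{-1}\theta(y)^{1/d}\,t(F)\le s(F)\le\Lambda\,t(F).
\end{equation}

Let $y\ne z$ be points of $A$, and let $F$ be the last cluster that contains both. Let $t_y$ be the size of the child of $F$ that contains $y$, with $t_y=0$ if $y$ is terminal in $F$. Define $t_z$ in the same way, and put $\vartheta=\min(\theta(y),\theta(z))^{1/d}$.

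If $y$ lies in a child $W$, then $f(z)$ is outside the interior of $3I(W)$, so $|f(y)-f(z)|\ge s(W)$. Together with the margins and \eqref{side}, this gives
\begin{equation}\label{sep}
|y-z|\ge\eta\max(t_y,t_z),\qquad|f(y)-f(z)|\ge\Lambda^{-1}\vartheta\max(t_y,t_z).
\end{equation}

Suppose first that $F$ is not full. Then $t_y=t_z=t(F)/2$. Both $|y-z|$ and $|f(y)-f(z)|$ are at most $\Lambda t(F)$, so \eqref{bilip} follows from \eqref{sep}.

Suppose now that $F$ is full. By \eqref{side}, $\Lambda^{-1}\vartheta\le\lambda_F\le\Lambda$. By construction,
\[
\rho(y)\le8t_y,\qquad|f(y)-S_F(\pi y)|\le C\lambda_Ft_y,
\]
and the same holds for $z$. Therefore, by \eqref{sep} and \eqref{F1},
\begin{align*}
|f(y)-f(z)|&\le\lambda_F\big(|y-z|+Ct_y+Ct_z\big)\le\Lambda|y-z|,\\
|y-z|&\le2\lambda_F^{-1}|f(y)-f(z)|+C(t_y+t_z)\le\Lambda\vartheta^{-1}|f(y)-f(z)|.
\end{align*}
This proves Part 2. In particular $f$ is injective.

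For Part 3, let $E\subset A\cap Z_F$, where $F$ has depth $i\le K$. By \eqref{F1}, \eqref{ratio} and the last assertion of Lemma \ref{graph},
\[
\Hd(f(E))\approx\lambda_F^d\,\Hd(E)\approx\kappa^{id}\mu(E).
\]
Summing over $F$ completes the proof of Theorem \ref{main}.

If $\mu$ is doubling, Lemma \ref{dens} gives $\theta\ge\CD^{-CK}$ on $A$. Theorem \ref{doub} then follows from Parts 1 and 2. \qed

\section{Proof of the uniform rectifiability result - Theorem \ref{char}}\label{UR}

The implications (a)$\Rightarrow$(b) and (c)$\Rightarrow$(d) are trivial, and (b)$\Rightarrow$(c) follows from Theorem \ref{doub}. We assume (d) and prove (a). Constants may now depend on $n$, $d$, $\CD$ and the constants in (d).

A measure $\sigma$ is \emph{Ahlfors regular} if $\sigma(B(x,t))\approx t^d$ for $x\in\supp\sigma$ and $0<t\le\diam\supp\sigma$. It is \emph{uniformly rectifiable} if, in addition, a fixed proportion of the mass of each such ball lies in the image of a $d$-dimensional ball of radius $t$ under a map with bounded Lipschitz constant. We use two published results about Ahlfors regular measures. In both, a function $a(x,t)$ is called \emph{square Carleson} if $\int_{B(z,R)}\int_0^Ra(x,t)^2\frac{dt}t\,d\sigma(x)\le CR^d$ for all balls centered on $\supp\sigma$.
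\begin{itemize}
\item (David--Semmes \cite{DS}.) $\sigma$ is uniformly rectifiable if and only if
\[
\beta_1(x,t)=\inf_Vt^{-d-1}\int_{B(x,t)}\dist(\cdot,V)\,d\sigma
\]
is square Carleson.
\item (Tolsa \cite[Theorem 1.2]{T2}.) Let $W_2$ be the quadratic Wasserstein distance. There is a cutoff $\varphi=\varphi_{x,t}$, with $\one_{B(x,2t)}\le\varphi\le\one_{B(x,3t)}$, such that if $\sigma$ is uniformly rectifiable then
\[
\alpha^{(2)}(x,t)=t^{-1-d/2}\inf_VW_2\big(\varphi\sigma,\ c_V\varphi\Hd|_V\big)
\]
is square Carleson. Here $V$ meets $B(x,t)$, and $c_V$ makes the two masses equal.
\end{itemize}

Take a system of dyadic cubes on $\Sigma$ \cite{Ch,HK}. These are nested partitions of $\Sigma$, whose cubes satisfy $\Sigma\cap B(z_Q,c\ell(Q))\subset Q\subset B(z_Q,\ell(Q))$. The length $\ell(Q)$ is multiplied by a fixed $\varrho<1$ at each generation. Set
\[
a(Q)=\sup_{y\in Q}\int_{\varrho\ell(Q)}^{\ell(Q)}\alpha_d(y,t)^2\frac{dt}t\le C.
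\]

\subsection{Quadratic transport controls \texorpdfstring{$\alpha_d$}{alpha}}

The number $\alpha_d$ is normalized by the mass of a ball, and the indicator of a ball is not Lipschitz. A maximal function handles this after integration in the radius.

\begin{lemma}\label{W2}
Let $y\in\Sigma$ and $\ell>0$. Let $\Pi$ be a measure on $\R^n\times\R^n$ with mass at most $C\mu(B(y,\ell))$. Suppose that on $B(y,2\ell)$ its first marginal agrees with $\mu$ and its second marginal agrees with a flat measure $\nu$. If $\int|z-w|^2d\Pi(z,w)\le e^2\ell^2\mu(B(y,\ell))$, then
\[
\int_{\varrho\ell}^\ell\alpha_d(y,t)^2\frac{dt}t\le Ce^2.
\]
\end{lemma}

\begin{proof}
We may assume that $\ell=\mu(B(y,\ell))=1$ and that $e$ is small. By Cauchy--Schwarz, $\W_{B(y,2)}(\mu,\nu)\le Ce$. Testing with bumps and using doubling, we see that the plane of $\nu$ meets $B(y,\varrho/4)$ and that the density of $\nu$ is at most $C$. Thus, for $\varrho\le t\le1$,
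\[
\alpha_d(y,t)\le Ce+C|D(t)|,\qquad D(t)=\mu(B(y,t))-\nu(B(y,t)).
\]
Let $\phi\in L^2(\R)$ be supported in $[\varrho,1]$, and let $\phi^*$ be its uncentered Hardy--Littlewood maximal function. Then
\[
\Big|\int\phi D\,dt\Big|=\Big|\int\int_{|z-y|}^{|w-y|}\phi(t)\,dt\,d\Pi\Big|\le\int|z-w|\,\phi^*(|w-y|)\,d\Pi.
\]
On $[\varrho/2,2)$, the distribution of $|w-y|$ under $\Pi$ has bounded density. Outside this interval, $\phi^*\le C\|\phi\|_2$. By Cauchy--Schwarz and the maximal theorem, the right side is at most $Ce\|\phi\|_2$. Hence $\|D\|_{L^2[\varrho,1]}\le Ce$.
\end{proof}

\subsection{The Carleson estimate}

\begin{lemma}\label{saw}
Every cube $R$ contains a compact set $A$ with $\mu(A)\ge c\mu(R)$ and
\[
\sum_{Q\subset R,\ Q\cap A\ne\emptyset}a(Q)\mu(Q)\le C\mu(R).
\]
\end{lemma}

\begin{proof}
Normalize so that $B=B(z_R,c\ell(R))$ is the unit ball and $\mu(B)=1$. Let $A$ be the piece of $B$ given by (d), and let $f$ be its bi-Lipschitz map.

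\emph{Step 1: density bounds.} Let $\Lambda$ be large. Consider the points $y\in A$ with $\mu(B(y,t))>\Lambda t^d$ for some $t\le1$. Cover them by balls $5B_i$, where the $B_i=B(y_i,r_i)$ are disjoint balls of this kind. Since $\mu(A\cap5B_i)\le Cr_i^d$, these points have mass at most $C/\Lambda$.

Cover in the same way the points with $\mu(B(y,t))<t^d/\Lambda$ for some $t\le1$. The balls $B(f(y_i),r_i/2L)$ are disjoint and lie in a bounded set, so $\sum r_i^d\le C$. By doubling, these points also have mass at most $C/\Lambda$. After shrinking $A$, we may therefore assume that $A\subset\Sigma$ is compact, that $\mu(A)\ge c$, and that
\begin{equation}\label{ADA}
\mu(B(y,t))\approx t^d\qquad(y\in A,\ 0<t\le C).
\end{equation}

\emph{Step 2: an Ahlfors regular model.} Put $\delta(z)=\dist(z,A)$. Consider the maximal cubes $W$ with $\dist(W,A)\ge10\ell(W)$, and keep those that meet $2B$. They cover $\Sigma\cap2B\sm A$. On $W$ we have $\delta\approx\ell(W)$, and $\mu(W)\approx\ell(W)^d$ by \eqref{ADA} and doubling.

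Leave $\mu|_A$ in place, and spread the mass of each $W$ uniformly on a $d$-disc of radius $\ell(W)$ centered at $z_W$. Call the resulting measure $\sigma$. This defines a transport plan $\Pi_0$ that moves each point $z$ by at most $\delta(z)/5$.

The measure $\sigma$ is Ahlfors regular. Indeed, let $u\in\supp\sigma$. At scales $t\le\delta(u)/2$, the ball $B(u,t)$ meets boundedly many discs, all with density comparable to $1$, and $u$ lies on one of them. At larger scales, regularity follows from \eqref{ADA} and the bound on the displacement.

We claim that $\sigma$ is uniformly rectifiable. Extend $f$ and $f^{-1}$ to Lipschitz maps $f:\R^n\to\R^d$ and $G:\R^d\to\R^n$. The map
\[
p\mapsto\big(G(p),\,p-f(G(p))\big)
\]
is bi-Lipschitz from $\R^d$ onto a set $\Gamma\subset\R^{n+d}$ that contains $A\times\{0\}$. The measure $\sigma'=\sigma+\Hd|_\Gamma$ is Ahlfors regular. Every ball centered on its support contains a part of $\Gamma$, or a part of one disc, of comparable radius. So $\sigma'$ is uniformly rectifiable. Since $\sigma\le\sigma'$, and since planes can be projected to $\R^n$, the numbers $\beta_1$ of $\sigma$ in $\R^n$ are at most those of $\sigma'$. The theorem of David and Semmes proves the claim. (When $d=n$ the claim is immediate from Ahlfors regularity.)

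\emph{Step 3: summation.} Let $Q$ meet $A$ at a point $x_Q$. We may assume that $\ell=\ell(Q)$ is small, since boundedly many generations contribute at most $C$. Choose $x'\in\supp\sigma\cap B(x_Q,\ell)$ and $s\in[10\ell,20\ell]$ at which $(\alpha^{(2)})^2$ is at most its average, and put $\varphi=\varphi_{x',s}$.

The plan $\varphi(w)\,d\Pi_0(z,w)$ has second marginal $\varphi\sigma$. Its first marginal agrees with $\mu$ on $B(x_Q,4\ell)$ and is supported in $B(x_Q,C\ell)$. Compose it with an almost optimal plan from $\varphi\sigma$ to $c_V\varphi\Hd|_V$. Lemma \ref{W2} applies to the composition at every $y\in Q$, and gives
\[
a(Q)\mu(Q)\le C\int_{B(x_Q,\ell)}\int_{10\ell}^{20\ell}\alpha^{(2)}(x,t)^2\frac{dt}t\,d\sigma(x)+C\int_{B(x_Q,C\ell)}\frac{\delta(z)^2}{\ell^2}\,d\mu(z).
\]
Sum over $Q$. The first terms add up to at most $C$, by Tolsa's theorem. In the second terms, a point $z$ appears boundedly many times in each generation, and only when $\ell\ge\delta(z)/C$. So they add up to at most $C\mu(2B)$.
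\end{proof}

Let $\mathcal C_m<\infty$ be the supremum over all cubes $R$ of $\mu(R)^{-1}\sum a(Q)\mu(Q)$, where $Q$ runs over the first $m$ generations below $R$, starting with $R$ itself. Let $A\subset R$ be as in Lemma \ref{saw}. The cubes that miss $A$ lie in maximal such cubes, whose total mass is at most $(1-c)\mu(R)$. Hence
\[
\mathcal C_m\le C+(1-c)\,\mathcal C_m,
\]
and $\mathcal C_m$ is bounded independently of $m$. Every ball centered on $\Sigma$ meets boundedly many cubes of comparable size, and these have comparable mass. This gives (a) and completes the proof of Theorem \ref{char}. \qed

\providecommand{\texorpdfstring}[2]{#1}

\end{document}
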